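\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

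\begin{document}

\title{Realizing Eigenvalues of Minimal Flows in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalues of a minimal suspension flow embed in the $K_0$-group of its base. We determine which subgroups arise in this way. In each strong orbit equivalence class of minimal Cantor systems, they are exactly the totally ordered subgroups with torsion-free quotient. More generally, one subspace of $K_0\otimes\R$ governs the eigenvalues of all suspensions over a given base. We show that this subspace can be prescribed, together with the measure-theoretic isomorphism class of the base, subject only to the evident necessary conditions. The base can be taken to be a subshift when the prescribed entropy is finite. We also prove a realization theorem for arbitrary minimal bases.
\end{abstract}

\section*{Introduction}

Let $(X,S)$ be a minimal dynamical system and let $f$ be a ceiling function on $X$. Building on work of Schwartzman \cite{Sch} and Packer \cite{P}, Itz\'a-Ortiz \cite[Theorems 2.5 and 2.6]{I} found a subgroup $\Lambda K(X,S,f)$ of $K_0(C(X)\rtimes_S\Z)$ that every trace, suitably normalized, maps isomorphically onto the eigenvalue group of the suspension flow. This subgroup determines which time-$t$ maps are minimal. The aim of this paper is to find exactly which subgroups occur.

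For Cantor systems, fixing the ordered $K_0$-group with its unit amounts to fixing a strong orbit equivalence class \cite{GPS}, and the problem has been studied for $f=1$. Cortez, Durand and Petite \cite{CDP} proved that, in the absence of infinitesimals, the quotient of the common range $I$ of the traces by the eigenvalue group is torsion-free. They also gave some realization results. Giordano, Handelman and Hosseini \cite{GHH} proved that $K_0/\Lambda K(X,S,1)$ is always torsion-free. The smallest possible group, consisting of the rational eigenvalues, is attained in every class \cite{O1,GHH,DFM}. Prompted by questions in \cite{CDP,GHH}, Durand, Frank and Maass \cite{DFM} constructed particular systems whose eigenvalue group is all of $I$. There are also criteria for deciding whether a number is an eigenvalue of a given Bratteli--Vershik or $S$-adic system \cite{DFM,BCE}. As far as we know, the possible eigenvalue groups in a general class had not been determined.

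We show that, in any strong orbit equivalence class, a subgroup $H$ of $K_0$ has the form $\Lambda K(X,S,f)$ if and only if it is totally ordered and $K_0/H$ is torsion-free. One can take $f=1$ if and only if $H$ also contains the unit (Corollary~\ref{subgroups}). This gives the converses of the theorems of \cite{CDP} and \cite{GHH}, and it determines the possible sets of minimal time-$t$ maps (Corollary~\ref{groups}).

These facts follow from a theorem that treats all ceiling functions at once. Let $B(X,S)$ be the subspace of $K_0\otimes\R$ represented by real coboundaries. It goes back to Ormes \cite{O2}, and corresponds to the asymptotically negligible classes of Clark and Sadun \cite{CS}. It determines the eigenvalues of every suspension over $S$. It is annihilated by all traces and contains no nonzero element of $K_0$. Theorem~\ref{main} says that every subspace with these two properties occurs. Moreover, with respect to a chosen ergodic measure, $S$ can be made isomorphic to any nonatomic ergodic system having the eigenvalues that the subspace forces, and $S$ can be a subshift if that system has finite entropy. This extends the strong orbit realization theorem of Ormes \cite{O1}; the version for countably many measures due to Kornfeld and Ormes \cite{KO} extends as well. Theorem~\ref{general} is the corresponding result for arbitrary compact metric bases. There we prescribe the cohomological summand of $K_0$ that contains $\Lambda K(X,S,f)$, together with the traces on it, but not the rest of $K_0$.

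The proof of Theorem~\ref{main} inserts new levels into a Bratteli diagram. Their vertices are lattice points close to the annihilator of the prescribed subspace. Kronecker's theorem supplies enough such points, and the Steinitz lemma orders the edges. Splitting the levels of a diagram is a familiar way of moving within a strong orbit equivalence class \cite{Su,CD}. Copying names along Rokhlin towers is the usual method for theorems of Jewett--Krieger type, as in \cite{O1}.

Section~1 fixes the notation and collects the elementary facts we need. The realization theorems and their corollaries are in Section~2. Section~3 contains examples, including a symbolic model, balanced on all words, for every minimal translation of a torus.

\section{Preliminaries}

A \emph{dynamical system} $(X,S)$ is a homeomorphism of a compact metric space. A \emph{ceiling function} is a strictly positive $f\in C(X,\R)$. The suspension $Y_f$ is the quotient of $X\times\R$ by $(x,s+f(x))\sim(Sx,s)$, with the flow $T^t[x,s]=[x,s+t]$. We write $\Lambda(Y_f)$ for the group of $\lambda\in\R$ for which some continuous $\chi\colon Y_f\to S^1$ satisfies $\chi\circ T^t=e^{2\pi i\lambda t}\chi$ for all $t$. Thus $\Lambda(Y_1)$ is the group of additive continuous eigenvalues of $S$.

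Assume that $S$ is minimal. Put $\partial a=a\circ S-a$ and $\cC(X,S)=C(X,\R)/\partial C(X,\R)$. By the Gottschalk--Hedlund theorem, $[a]=0$ in $\cC(X,S)$ if and only if the Birkhoff sums of $a$ along some forward orbit are bounded. Let
\[
G(X,S)=\bigl\{[a]\in\cC(X,S)\colon e^{2\pi ia}=(\xi\circ S)/\xi\text{ for some }\xi\in C(X,S^1)\bigr\}.
\]
The following description of cohomology is essentially in \cite{P}.

\begin{lemma}\label{H1}
For continuous $F\colon Y_1\to S^1$, write $F[x,s]=F[x,0]\,e^{2\pi iA(x,s)}$ with $A$ continuous and $A(x,0)=0$, and put $a_F=A(\cdot,1)$. Then $F\mapsto[a_F]$ induces an isomorphism of $H^1(Y_1,\Z)$ onto $G(X,S)$.
\end{lemma}
\begin{proof}
The map is a homomorphism, and $\xi=F[\cdot,0]$ satisfies $\xi\circ S=e^{2\pi ia_F}\xi$. Any pair $(\xi,a)$ satisfying this equation comes from $F[x,s]=\xi(x)e^{2\pi isa(x)}$, $0\le s\le1$. If $F$ has a continuous logarithm, then $a_F$ is a coboundary. Conversely, if $a_F=\partial b$, then $\xi e^{-2\pi ib}$ is invariant, hence constant, and we may take it to be $1$. Then $2\pi i(b(x)+A(x,s))$ is a continuous logarithm of $F$.
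\end{proof}

So $G(X,S)$ is countable and torsion-free. As in \cite{I}, we regard it as a direct summand of $K_0(C(X)\rtimes_S\Z)$ through Connes' isomorphism. On this summand the trace given by an invariant probability measure $\mu$ is $\tau_\mu[a]=\int a\,d\mu$. If $X$ is a Cantor set, then $G(X,S)=C(X,\Z)/\partial C(X,\Z)$ is the whole $K_0$-group.

Write $G_\R=G\otimes\R$ for a torsion-free abelian group $G$. The inclusion of $G(X,S)$ in $\cC(X,S)$ extends to a linear map $\ev\colon G(X,S)_\R\to\cC(X,S)$, and we put
\[
B(X,S)=\ker\ev .
\]

\begin{definition}
Let $G$ be a countable torsion-free abelian group, let $u\in G$, and let $\Sigma$ be a nonempty set of homomorphisms $\sigma\colon G\to\R$ with $\sigma(u)=1$, called \emph{states}. A vector $v\in G_\R$ is \emph{positive} if $\sigma(v)>0$ for all $\sigma\in\Sigma$; this orders $G$. A linear subspace $N\subset G_\R$ is \emph{admissible} if $N\cap G=\{0\}$ and $\sigma(N)=\{0\}$ for all $\sigma\in\Sigma$. For admissible $N$ and positive $v$, put
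\[
\Lambda(N,v)=\{\lambda\in\R\colon\lambda v\in G+N\},\qquad H(N,v)=G\cap(\R v+N).
\]
\end{definition}

For $G=G(X,S)$ we take $u=[1]$, and the states are the $\tau_\mu$.

\begin{proposition}\label{necessary}
Let $(X,S)$ be minimal, $G=G(X,S)$ and $B=B(X,S)$. Then $B$ is admissible, and the following hold.
\begin{enumerate}
\item For every ceiling function $f$ we have $\Lambda(Y_f)=\{\lambda\colon\lambda[f]\in G\}$ and $\Lambda K(X,S,f)=G\cap\R[f]$. The latter is a totally ordered subgroup of $G$ with torsion-free quotient. Both groups vanish if $[f]$ is not in the range of $\ev$.
\item A vector $v\in G_\R$ is positive if and only if $\ev(v)=[f]$ for a ceiling function $f$. In that case $\Lambda(Y_f)=\Lambda(B,v)$ and $\Lambda K(X,S,f)=H(B,v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $\ev$ is injective on $G$, and coboundaries have zero integrals, so $B$ is admissible. Restriction to $X$ identifies the eigenfunctions of $Y_f$ for $\lambda$ with the solutions of $\xi\circ S=e^{2\pi i\lambda f}\xi$. By definition \cite[Section 2]{I}, $\Lambda K(X,S,f)$ consists of the classes of the maps $[x,s]\mapsto\xi(x)e^{2\pi is\lambda f(x)}$, and Lemma~\ref{H1} sends such a class to $\lambda[f]$. This proves (1). If $a$ has positive integral for every invariant measure, then a sufficiently long Birkhoff average of $a$ is strictly positive, and it is cohomologous to $a$. The rest of (2) restates (1).
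\end{proof}

\begin{lemma}\label{slow}
Let $(X,S)$ be an infinite minimal system, $x_0\in X$ and $n\ge1$. There is a continuous $a\colon X\to[0,1]$, supported in an arbitrarily small neighbourhood of $\{S^ix_0\colon|i|\le n\}$, with $|\partial a|\le1/n$ and $a(S^ix_0)=1-i/n$ for $0\le i\le n$. Moreover, $\partial C(X,\R)$ has infinite codimension in the space of functions having zero integral for all invariant measures.
\end{lemma}
\begin{proof}
Take $a=\sum_{|i|<n}(1-|i|/n)\,b\circ S^{-i}$, where $0\le b\le1$ is supported very near $x_0$ and $b(x_0)=1$. These functions have oscillation $1$, and the kernel of $\partial$ consists of the constants, so the range of $\partial$ is not closed. An operator range of finite codimension in a Banach space is closed.
\end{proof}

We use the following facts from \cite{HPS,GPS}. Let $\cW_1,\cW_2,\dots$ be finite alphabets with at least two letters each. Give each letter of $\cW_1$ a positive integer height, and give each $w\in\cW_k$, $k\ge2$, a word $\theta(w)$ over $\cW_{k-1}$. These data define an ordered Bratteli diagram. Suppose that, for each $k$, the words contain every letter of $\cW_{k-1}$, have a common first letter and have a common last letter. Then the Vershik map is a minimal Cantor system. Its ordered $K_0$-group, or \emph{dimension group}, is the limit of the groups $\Z^{\cW_k}$ under the incidence matrices. The basis vectors represent the bases of the towers, and the vector of heights represents the unit.

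Every minimal Cantor system has such a model, and every countable noncyclic simple dimension group with order unit arises. States correspond to invariant probability measures, and extreme states to ergodic ones; $\mu_\tau$ denotes the measure corresponding to $\tau$. Two minimal Cantor systems are strongly orbit equivalent if and only if their dimension groups with unit are isomorphic. They are orbit equivalent if and only if this holds modulo the subgroups $\Inf$ of elements annihilated by all states.

We also need the Steinitz lemma \cite{GS}: vectors of norm at most $1$ and with sum zero in a $d$-dimensional normed space can be ordered so that all partial sums have norm at most $d$. Subtracting the mean gives the form we shall use.

\begin{lemma}\label{steinitz}
Let $\|\cdot\|$ be a seminorm on $\R^d$. If finitely many vectors and their sum all have seminorm at most $\eta$, then the vectors can be ordered so that all partial sums have seminorm at most $3d\eta$.
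\end{lemma}

\begin{lemma}\label{semigroup}
Let a finite set $A$ generate, as a group, a full lattice $L$ in a Euclidean space. Let $Q$ be a compact subset of the interior of the convex cone spanned by $A$, and let $D>0$. For all large $t$, every point of $L$ within distance $D$ of $tQ$ is a nonnegative integer combination of $A$.
\end{lemma}
\begin{proof}
Only finitely many points of $L$ are combinations of $A$ with coefficients in $[0,1)$. Each is an integer combination of $A$ with coefficients at least $-n$, for some $n$. So every point of $L$ in the translate of the cone by $n\sum_{c\in A}c$ is a nonnegative integer combination of $A$. For large $t$ this translate contains the $D$-neighbourhood of $tQ$.
\end{proof}

By an \emph{ergodic system} $(\Omega,\nu,R)$ we mean an ergodic automorphism of a nonatomic standard probability space. Null sets are discarded without comment.

\begin{lemma}\label{towers}
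Let $(\Omega,\nu,R)$ be an ergodic system, and let $Z\subset\Omega$ be a measurable set that all orbits visit with gaps at most $r$. Fix $g\ge1$, finitely many measurable sets $E$ and finitely many numbers $\rho\in(0,1]$. There are sets $\Omega^t\subset Z$ with return times at least $t+g$ such that, as $t\to\infty$, we have $t\nu(\Omega^t)\to1$ and, for all these $E$ and $\rho$,
\[
\#\{0\le i<\rho t\colon R^i\omega\in E\}=\rho t\,\nu(E)+o(t)\quad\text{uniformly in }\omega\in\Omega^t .
\]
\end{lemma}
\begin{proof}
Take a subset of $Z$ of positive measure with return times at least $t^2$. On each orbit segment between two returns, mark the first point. Then repeatedly mark the first visit to $Z$ occurring at least $t+g$ steps after the last mark, provided that at least $t+g$ steps of the segment remain. The set of marks has return times at least $t+g$ and measure $(1-o(1))/t$.

Fix $\eta\in(0,1)$. If the count at a mark $\omega$ is in error by more than $2\eta t$, then it is in error by more than $\eta t$ at each $R^i\omega$ with $0\le i<\eta t$. These points are distinct for distinct marks. By the ergodic theorem, such marks therefore have measure $o(1/t)$. Discard them, letting $\eta\to0$ slowly with $t$.
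\end{proof}

\section{The Results}

Until Proposition~\ref{families}, $(G,u)$ is the dimension group of a minimal Cantor system with a fixed Bratteli--Vershik model, $\tau$ is an extreme state, and $N\subset G_\R$ is a subspace. In the discussion preceding Theorem~\ref{main} we assume that $N$ is admissible.

A \emph{level} $U$ is the set of towers of one of the Kakutani--Rokhlin partitions of the model. Let $h\in\Z^U$ be the vector of heights, and let $\gamma_i\in G$ be the class of the base of the tower $i$. Define $\iota_U\colon\R^U\to G_\R$ by $\iota_U(v)=\sum v_i\gamma_i$, so that $\iota_U(h)=u$. With the Euclidean structure of $\R^U$, put
\[
V=(\ker\iota_U)^\perp,\qquad L=V\cap\Z^U,\qquad N_U=\iota_U^{-1}(N),\qquad P=N_U^\perp\subset V .
\]
The kernel of $\iota_U$ is spanned by integer vectors, so $L$ is a full lattice in $V$. We write $|\cdot|$ for Euclidean and operator norms, and we define the seminorm
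\[
\|x\|=\dist(x,P).
\]
Let $\Delta$ be the compact convex set of vectors $(\sigma(\gamma_i))_{i\in U}$, where $\sigma$ is a state, and let $p\in\Delta$ be the vector given by $\tau$. The vectors of $\Delta$ lie in $P$, have strictly positive entries, and have inner product $1$ with $h$.

Let $U'$ be a deeper level. For $j\in U'$, let $m_j\in\Z^U$ count the passages of the tower $j$ through the towers of $U$; its height is $h_j=\ip{h}{m_j}$. The transition map $M\colon\R^U\to\R^{U'}$ is $(Mv)_j=\ip{v}{m_j}$, and $\iota_{U'}M=\iota_U$. Hence $M^{-1}(N_{U'})=N_U$, and $\|M^{\mathsf T}x\|\le|M|\,\|x\|$ for $x\in\R^{U'}$.

\begin{lemma}\label{deep}
As the depth of $U'$ tends to infinity, eventually $m_j\in L$ for all $j\in U'$, and $\min_jh_j\to\infty$ and $\max_j\dist(m_j/h_j,\Delta)\to0$. For every neighbourhood $O$ of $p$,
\[
\sum_{j\colon m_j/h_j\in O}h_j\,\tau(\gamma_j)\longrightarrow1 .
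\]
\end{lemma}
\begin{proof}
The finitely generated group $\Z^U\cap\ker\iota_U$ is eventually killed by $M$, which means that $m_j\in L$. The heights tend to infinity, so uniform measures on orbit segments running through the towers accumulate only at invariant measures. This gives the assertion about $\Delta$.

Finally, $h_j\tau(\gamma_j)$ is the $\mu_\tau$-measure of the tower $j$. Let $a$ be the indicator function of the base of $i\in U$, and let $a_n$ be its $n$-th Birkhoff average. The mean of $a_n$ on the tower $j$ is within $2n/h_j$ of $m_j(i)/h_j$. Thus
\[
\sum_jh_j\tau(\gamma_j)\,\bigl|m_j(i)/h_j-p_i\bigr|\le\int|a_n-p_i|\,d\mu_\tau+2n/\min_jh_j ,
\]
and the mean ergodic theorem completes the proof.
\end{proof}

The next lemma is where the condition $N\cap G=\{0\}$ and the eigenvalues enter.

\begin{lemma}\label{kronecker}
Let $U$ be a level and $\eps>0$.
\begin{enumerate}
\item For each $x\in V$ there is $D$ such that, for every $y\in P$, some $c\in L$ satisfies $\|c-x\|<\eps$ and $|c-y|\le D$.
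\item There are $\lambda_1,\dots,\lambda_r\in\Lambda(N,u)$ and $\eta,D>0$ with the following property. For every $t$ in $\cB=\{t\in\Z\colon\dist(\lambda_it,\Z)<\eta\text{ for all }i\}$ there is $z(t)\in L$ with
\[
\ip{h}{z(t)}=t,\qquad\|z(t)\|<\eps,\qquad|z(t)-tp|\le D .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $L$ is a direct summand of $\Z^U$, every character of the torus $V/L$ has the form $x\mapsto e^{2\pi i\ip{v}{x}}$ with $v\in\Z^U$. If it is trivial on $P$, then $v\in N_U$. Then $\iota_U(v)\in N\cap G=\{0\}$, and the character is trivial. So $P$ is dense in $V/L$, and some bounded subset of $P$ is $\eps$-dense. Applying this to the point $-x-y$, we find $y'$ in this subset and $c\in L$ with $|x+y+y'-c|<\eps$. This proves (1).

For (2) we may assume that $\eps|h|<1$. Let $\T_0$ be the closure of $P\cap h^\perp$ in $V/L$. The characters that are trivial on $\T_0$ are given by the group $\Z^U\cap(N_U+\R h)$. Choose generators $v_i\in N_U+\lambda_ih$ for this group. Then $\lambda_iu\in G+N$ and $\ip{v_i}{tp}=\lambda_it$. By compactness, if $\eta$ is small, then $tp$ is within $\eps/2$ of $\T_0$ for all $t\in\cB$. A bounded subset of $P\cap h^\perp$ is $\eps/2$-dense in $\T_0$. So there are $y$ in this subset and $z(t)\in L$ with $|tp-y-z(t)|<\eps$. The integer $\ip{h}{z(t)}$ differs from $t$ by less than $1$, and the other assertions are immediate.
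\end{proof}

\begin{lemma}\label{basic}
Let $U$ be a level, let $\eps,r>0$, and let $F\subset\R^U\setminus N_U$ be compact. There is a finite set $A\subset L$ such that:
\begin{enumerate}
\item every $c\in A$ has $\|c\|<\eps$ and all entries at least $r$;
\item $A$ generates the group $L$;
\item $\Delta$ lies in the interior, relative to $V$, of the cone spanned by $A$;
\item for each $v\in F$ there is $c\in A$ with $|\ip{v}{c}|>r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cS$ be the set of all $c\in L$ satisfying (1). Since $L$ is finitely generated and $\Delta$ and $F$ are compact, it suffices to prove (2)--(4) for $\cS$. Let $P^+$ be the set of vectors in $P$ with strictly positive entries. It is open in $P$ and contains $\Delta$. By Lemma~\ref{kronecker}(1), each $y\in P^+$ is a limit of vectors $c_n/n$ with $c_n\in\cS$ and $\|c_n\|<\eps/2$. By the same lemma, $\cS$ is $\|\cdot\|$-dense in $\{x\in V\colon\|x\|<\eps\}$.

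Given $z\in L$, approximate a fine subdivision of the segment from $0$ to $z$ by points of $L$ in the seminorm $\|\cdot\|$. This writes $z$ as a sum of vectors $d\in L$ with $\|d\|<\eps/2$. Each of these is a difference $(d+c_n)-c_n$ of elements of $\cS$, for large $n$. This proves (2).

If (3) fails at $y\in\Delta$, there is a nonzero linear functional $\phi$ on $V$ with $\phi\ge0$ on $\cS$ and $\phi(y)\le0$. Then $\phi\ge0$ on $P^+$, which is a neighbourhood of $y$ in $P$, so $\phi$ vanishes on $P$. Therefore $\phi$ is $\|\cdot\|$-continuous, and it is nonnegative on $\{\|x\|<\eps\}$. This forces $\phi=0$, a contradiction.

Finally, if $v\notin N_U$, then $\ip{v}{y}\ne0$ for some $y\in P^+$. So $\ip{v}{\cdot}$ is unbounded on $\cS$, which proves (4).
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main}
Let $(G,u)$ be the dimension group of a minimal Cantor system, $\tau$ an extreme state, $N$ a subspace of $G_\R$, and $(\Omega,\nu,R)$ an ergodic system. The following are equivalent.
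\begin{enumerate}
\item[(a)] There are a minimal Cantor system $(X,S)$ and a unital order isomorphism $G\cong G(X,S)$ under which $B(X,S)=N$ and $(X,\mu_\tau,S)$ is isomorphic to $(\Omega,\nu,R)$.
\item[(b)] $N$ is admissible, and $e^{2\pi i\lambda}$ is an eigenvalue of $R$ for every $\lambda\in\Lambda(N,u)$.
\end{enumerate}
When they hold, $(X,S)$ can be chosen to be a subshift if and only if $R$ has finite entropy.
\end{theorem}

\begin{proof}
Proposition~\ref{necessary} shows that (a) implies (b), and subshifts have finite entropy. Assume (b).

Choose increasing finite partitions $\cQ_1\le\cQ_2\le\cdots$ of $\Omega$ whose translates under $R$ together separate points. If $R$ has finite entropy, take all of them equal to one finite generator, which exists by Krieger's theorem \cite{Kr}. Put $q=\max(2,|\cQ_1|)$, and fix constants by
\[
\rho_k=2^{-k},\quad\beta_1=1,\quad\beta_{k+1}=\tfrac14\rho_k\beta_k,\quad0<\delta_k\le\tfrac12\rho_k,\quad2\delta_k\log q\le\beta_{k+1}.
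\]

The group $\Lambda(N,u)$ is contained in $\tau(G)$, so it is countable. Eigenfunctions give a map $e\colon\Omega\to(\R/\Z)^{\Lambda(N,u)}$ with $e\circ R=e+\alpha$, where $\alpha=(\lambda\bmod1)_\lambda$. By ergodicity we may translate $e$ so that its values lie in the closure of $\Z\alpha$. The rotation by $\alpha$ is minimal on that closure. So, for each neighbourhood $O$ of $0$, all orbits visit $e^{-1}(O)$ with uniformly bounded gaps.

We construct levels $U_1,U_2,\dots$, starting from any $U_1$, and alphabets $\cW_k$ lying between them. A subscript $k$ refers to $U_k$, and $M^{i,k}$ is the transition map from $U_i$ to $U_k$. The alphabet $\cW_k$ consists of a set $\cA_k$ of \emph{basic letters}, three \emph{markers} $\mathtt1,\mathtt2,\mathtt3$, and a set $\cT_k$ of \emph{tiles}. Each letter $w$ has a \emph{content} $c_w\in L_k$, with positive entries and $\|c_w\|_k<\eps_k$, and a \emph{height} $\ip{h}{c_w}$. The content and height of a word are the sums of those of its letters. Stage $k$ produces the following data; $\eps_k$, $Z_k$, $g_k$ and $z_k$ are chosen in Step~1.

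\begin{enumerate}
\item[(P1)] Positive integers $b_k(w,j)$, for $w\in\cW_k$ and $j\in U_{k+1}$, equal to $1$ when $w$ is a marker, with $\sum_wb_k(w,j)c_w=m_j$. We put $\gamma_w=\sum_jb_k(w,j)\gamma_j$.
\item[(P2)] For $k\ge2$ and $w\in\cW_k$, a word $\theta(w)$ in which each $a\in\cW_{k-1}$ occurs $\sum_jb_{k-1}(a,j)c_w(j)$ times. It begins with $\mathtt{123}$ and ends with $\mathtt{132}$, and its other markers occur only in blocks $\mathtt{132}$. The content of each prefix has seminorm at most $40|U_{k-1}|\eps_{k-1}$.
\item[(P3)] A height $\ell_k$ and a content $z_k(\ell_k)$ common to all tiles. A set $\Omega_k\subset Z_k$ with return times at least $\ell_k+g_k$, partitioned into sets $\Omega_w$, $w\in\cT_k$, of positive measure. The points of $\Omega_w$ have a common $\cQ_k$-name of length $\ell_k$, which we attach to $w$. Each tile also has an \emph{index} in $\{1,\dots,n_k\}$, where $n_k=\lceil e^{\beta_k\ell_k}\rceil$. On $\Omega_k$ the index is uniformly distributed and independent of the $\cQ_1$-name of length $\ell_k$.
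\item[(P4)] With $s_k=1-\ell_k\nu(\Omega_k)$, the inequalities $s_k\le\delta_k$ and
\[
\tau(\gamma_a)>s_k\quad(a\in\cA_k),\qquad\tau(\gamma_w)>(1-\delta_k)\nu(\Omega_w)\quad(w\in\cT_k).
\]
\end{enumerate}
Suppose that the earlier stages are complete, so that $U_k$ is known. Steps 1--4 carry out stage $k$.

\step{Step 1: basic letters and markers.} Choose $\eps_k>0$ with
\begin{equation}\label{eps}
40|U_k|\,\eps_k\,|M^{i,k}|\le2^{-k}\quad(i\le k),\qquad\eps_k|M^{k-1,k}|\le\eps_{k-1}\quad(\text{if }k\ge2).
\end{equation}
The compact set
\[
F_k=\bigcup_{i\le k}M^{i,k}\bigl\{v\in\R^{U_i}\colon|v|\le k,\ \dist(v,N_{U_i})\ge1/k\bigr\}
\]
is disjoint from $N_{U_k}$. Take $r\ge k+3$ so large that $2^J\ge J^{|U_k|}+3$ for all $J\ge r$. Let $\cA_k$ be the set given by Lemma~\ref{basic} for $\eps_k$, $r$ and $F_k$, each vector being its own content. Give all three markers the content $c_k^\circ$ of one fixed basic letter.

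Let $\cB_k$, $z_k$ and $D_k$ be given by Lemma~\ref{kronecker}(2) for $\eps_k$. Choose $Z_k=e^{-1}(O_k)$, where $O_k$ is so small a neighbourhood of $0$ that $Z_k\subset Z_{k-1}$ and the difference of any two times at which an orbit visits $Z_k$ lies in $\cB_k$. In particular $\cB_k$ is unbounded. By Lemma~\ref{semigroup}, choose $g_k\ge1$ such that, for $g\ge g_k$, every point of $L_k$ within $3D_k+3|c_k^\circ|$ of $gp_k$ is the content of a word in basic letters. Choose $\kappa_k>0$ so that $\frac12\delta_kp_k-\kappa_k\sum_{a\in\cA_k}c_a$ is interior to the cone spanned by $\cA_k$.

Let $k\ge2$, let $w$ be a basic letter or marker, and put $J=\sum_jc_w(j)$. The letters prescribed in (P2) include $J$ copies of each marker. Their total content is $(M^{k-1,k})^{\mathsf T}c_w$, which has seminorm at most $\eps_{k-1}$ by \eqref{eps}. Put $\mathtt{123}$ first and $\mathtt{132}$ last. Group the other markers into blocks $\mathtt{132}$, and order these blocks and the remaining letters by Lemma~\ref{steinitz}, with $\eta=7\eps_{k-1}$. The resulting word satisfies (P2).

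There are at least two tiles in $\cT_{k-1}$. They have the same content and each occurs at least $J$ times. Permuting their occurrences gives at least $2^J$ words satisfying (P2). At most $J^{|U_k|}+3$ basic letters and markers share a value of $J$, so we can, and do, give them all distinct words.

\step{Step 2: words for the tiles.} The height $\ell_k$ will be a large $t\in\cB_k$. Put $c^*=z_k(t)=tp_k+O(1)$. Estimates refer to $t\to\infty$ with all previous choices fixed. Let $\Omega_k=\Omega^t$ be given by Lemma~\ref{towers} for $Z_k$ and $g_k$, applied when $k\ge2$ to the sets $\Omega_w$, $w\in\cT_{k-1}$, and the numbers $\rho_{k-1}$ and $1-\delta_{k-1}$. Since $\nu$ is nonatomic, we can assign to the points of $\Omega_k$ an index in $\{1,\dots,\lceil e^{\beta_kt}\rceil\}$ that is uniformly distributed and independent of the $\cQ_1$-name of length $t$. If $k=1$, the tiles are the pairs (name, index) that occur with positive measure, and we go to Step~4.

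Let $k\ge2$. In this step and the next, $\ell,g,z,c^\circ,\eps,\delta,\rho,s,n$ without subscripts belong to stage $k-1$. Fix $\omega\in\Omega_k$. Let $t_1<\dots<t_r$ be the times in $[g,(1-\delta)t)$ at which the orbit of $\omega$ visits $\Omega_{k-1}$, and define $w_i\in\cT_{k-1}$ by $R^{t_i}\omega\in\Omega_{w_i}$. Then
\begin{equation}\label{cover}
r\ell=(1-\delta)(1-s)t+o(t).
\end{equation}
Since $\omega$ and $R^{t_i}\omega$ lie in $Z_{k-1}$, each $t_i$ belongs to $\cB_{k-1}$. We have $t_1\ge g$ and $t_i-t_{i-1}-\ell\ge g$. By the choice of $g$ there are words $\mathsf v_1,\dots,\mathsf v_r$ in basic letters with contents
\[
z(t_1)-3c^\circ\quad(i=1),\qquad z(t_i)-z(t_{i-1})-z(\ell)\quad(i\ge2).
\]
Order each of them by Lemma~\ref{steinitz}, with $\eta=4\eps$. We form a word
\begin{equation}\label{word}
\mathtt{123}\ \mathsf v_1w_1\,\mathsf v_2w_2\cdots\mathsf v_rw_r\ \mathtt{132}\ \mathsf v\ \mathtt{132},
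\end{equation}
where $\mathsf v$ is still to be chosen. The prefix preceding $w_i$ has content $z(t_i)$, and so has height exactly $t_i$.

For the content $c^*$, (P2) prescribes $t\tau(\gamma_a)+O(1)$ copies of each $a\in\cW_{k-1}$. Outside $\mathsf v$, a tile $w$ is used $(1-\delta)t\nu(\Omega_w)+o(t)$ times. A basic letter is used at most $t_r-(r-1)\ell\le st+o(t)$ times, by \eqref{cover}. Each marker is used three times. By (P4), for large $t$ no letter has been used too often. Let $\mathsf v$ consist of the remaining letters, with the markers grouped into blocks $\mathtt{132}$. Its content is
\[
(M^{k-1,k})^{\mathsf T}c^*-z(t_r)-z(\ell)-6c^\circ ,
\]
of seminorm at most $9\eps$. Order it by Lemma~\ref{steinitz}, with $\eta=9\eps$. Every prefix of \eqref{word} now has content of seminorm at most $(27|U_{k-1}|+8)\eps$, so \eqref{word} satisfies (P2). We make these choices depend only on the finite data $(t_i,w_i)$, so they are measurable in $\omega$.

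\step{Step 3: coding.} We modify \eqref{word} so that it determines the index of $\omega$ and its $\cQ_1$-name of length $t$. The letters $w_i$ already give the name on the intervals $[t_i,t_i+\ell)$. Call the rest of the name, together with the index, the \emph{message}. By \eqref{cover}, at most $2\delta t+o(t)$ times are not covered. So, given the $t_i$, the number of messages is at most
\[
q^{2\delta t+o(t)}\lceil e^{\beta_kt}\rceil\le e^{2\beta_kt+o(t)} .
\]

We allow ourselves to permute those $w_i$ with $t_i<\rho t$, exchanging only tiles with the same $\cQ_1$-name. This preserves (P2), because all tiles have the same content. Among these tiles, the number with a given $\cQ_1$-name $\xi$ and a given index is $\rho t\nu_\xi/n+o(t)$ by (P3), where $\nu_\xi$ is the measure of the part of $\Omega_{k-1}$ with name $\xi$. By Stirling's formula, the number of sequences of indices that the permutations produce is
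\[
\exp\bigl(\rho t\,\nu(\Omega_{k-1})\log n+o(t)\bigr)\ge\exp\bigl(\rho(1-s)\beta_{k-1}t+o(t)\bigr)\ge e^{3\beta_kt+o(t)} .
\]
For large $t$ this exceeds the number of messages.

Define the \emph{skeleton} of \eqref{word} to consist of the times $t_i$, the $\cQ_1$-names of the $w_i$, and the number of tiles with $t_i<\rho t$ having each name and index. It is unchanged by the permutations, and it determines the sets of available messages and sequences of indices. It can be read from the word, since the $w_i$ are exactly the tiles preceding the first block $\mathtt{132}$. For each skeleton fix an injection from messages to sequences of indices. Permute the tiles so as to write the message of $\omega$, and call the result the \emph{final word} of $\omega$. It determines the $\cQ_1$-name and the index of $\omega$.

Let $\cT_k$ be the set of pairs (final word, $\cQ_k$-name of length $t$) that occur with positive measure. For $w\in\cT_k$, let $\Omega_w$ be the set on which $w$ occurs, let $\theta(w)$ be its word, and put $c_w=c^*$. Then (P2) and (P3) hold. We take $t$ larger than the heights of the basic letters. If $\cQ_k=\cQ_1$, it follows that $\theta$ is injective on $\cW_k$.

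Let $E_k$ be the set of points $R^m\omega$ with $\omega\in\Omega_k$ and $m\in[t_i,t_i+\ell)$ for some $t_i\ge\rho t$. Its measure is $(1-\delta-\rho)(1-s)+o(1)$. We take $t$ so large that
\begin{equation}\label{Ek}
\nu(E_k)\ge1-3\rho_{k-1}.
\end{equation}

\step{Step 4: the next level.} As $t\to\infty$ we have $s_k\to0$ and $\nu(\Omega_k)c^*\to p_k$. Fix $\ell_k=t\ge2^k$ so large that the previous requirements hold, that $c^*$ has positive entries, that $s_k<\min(\kappa_k,\delta_k)$, and that
\[
y=p_k-(1-\tfrac12\delta_k)\nu(\Omega_k)c^*-\kappa_k\sum_{a\in\cA_k}c_a
\]
is interior to the cone spanned by $\cA_k$. Let $Q$ be a compact neighbourhood of $\Delta_k\cup\{y\}$ in $V_k$, contained in the interior of this cone.

Let $U_{k+1}$ be a deep level. Call $j\in U_{k+1}$ \emph{typical} if $m_j/h_j-p_k+y\in Q$. For typical $j$ put
\[
b(w,j)=\lceil(1-\tfrac12\delta_k)\nu(\Omega_w)h_j\rceil\quad(w\in\cT_k),\qquad b(a,j)=\lceil\kappa_kh_j\rceil\quad(a\in\cA_k).
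\]
Put $b(w,j)=1$ in all other cases. By Lemma~\ref{deep}, if $U_{k+1}$ is deep enough, then for every $j$ the vector $m_j-\sum_wb(w,j)c_w$ lies in $L_k$. It is also within a distance of $h_jQ$ that does not depend on $j$ or on the depth. By Lemma~\ref{semigroup} it is then a nonnegative integer combination of $\cA_k$. Adding the coefficients to the $b(a,j)$, we obtain $b_k$ satisfying (P1).

Let $\vartheta$ be the sum of $h_j\tau(\gamma_j)$ over typical $j$. Then
\[
\tau(\gamma_a)\ge\kappa_k\vartheta\quad(a\in\cA_k),\qquad\tau(\gamma_w)\ge(1-\tfrac12\delta_k)\nu(\Omega_w)\vartheta\quad(w\in\cT_k).
\]
By Lemma~\ref{deep}, $\vartheta\to1$ with the depth. So (P4) holds for a deep enough level, and stage $k$ is complete.

\step{Step 5: the system.} The heights on $\cW_1$ and the words $\theta(w)$ define a minimal Cantor system $(X,S)$, since every word contains all letters of the preceding alphabet, begins with $\mathtt1$ and ends with $\mathtt2$. Consider the positive maps
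\[
\Z^{U_k}\to\Z^{\cW_k},\ v\mapsto(\ip{v}{c_w})_w,\qquad\Z^{\cW_k}\to\Z^{U_{k+1}},\ v\mapsto\Bigl(\sum_wv_wb_k(w,j)\Bigr)_j .
\]
By (P1) and (P2), their consecutive compositions are alternately the transition maps of the old diagram and of the new one. They also preserve the vectors of heights. So they identify $G(X,S)$ with $G$ as ordered groups with unit. The base of the tower $w$ has class $\gamma_w$.

If $R$ has finite entropy, then $\theta$ is injective on every $\cW_k$, $k\ge2$. In a concatenation of the words $\theta(w)$, the pattern $\mathtt{12}$ occurs exactly at the beginnings of the words. Hence the itinerary of a point through the towers of $\cW_{k-1}$ determines its itinerary through the towers of $\cW_k$. The clopen partition into floors of the towers of $\cW_1$ therefore separates points under iteration, and $(X,S)$ is conjugate to a subshift.

\step{Step 6: $B(X,S)=N$.} Every element of $G_\R$ has the form $\iota_{U_i}(v)$. Its image under $\ev$ is the class of the function $\phi$ that equals $\ip{v}{c_w}$ on the base of each tower $w\in\cW_i$ and vanishes elsewhere. For $k\ge i$, the sum of $\phi$ along a tower $w\in\cW_k$ is $\ip{M^{i,k}v}{c_w}$.

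Suppose that $v\notin N_{U_i}$. Then $M^{i,k}v\in F_k$ for all large $k$, so by Lemma~\ref{basic}(4) one of these sums exceeds $k$ in absolute value. Thus $\phi$ is not a coboundary.

Suppose that $v\in N_{U_i}$. Then $M^{i,k}v$ is orthogonal to $P_k$, so $|\ip{M^{i,k}v}{x}|\le|M^{i,k}|\,|v|\,\|x\|_k$. An initial segment of a tower of $\cW_K$ splits into one prefix of a word $\theta(w)$ over each of $\cW_{K-1},\dots,\cW_i$, followed by part of a tower of $\cW_i$. By (P2) and \eqref{eps}, the sum of $\phi$ along it has absolute value at most $|v|\sum_k2^{-k}+\max|\phi|$. So the Birkhoff sums along the forward orbit of the minimal path are bounded, and $\phi$ is a coboundary.

\step{Step 7: the isomorphism.} For $\omega\in\Omega_w$, $w\in\cT_k$, and $0\le m<\ell_k$, let $\psi_k(R^m\omega)$ be the $m$-th path from the root to $w$, counting from $0$. In the final word of $\omega$, each tile $w_i$ with $t_i\ge\rho_{k-1}\ell_k$ still starts at height $t_i$. So $\psi_k$ extends $\psi_{k-1}$ on $E_k$. By \eqref{Ek} and the Borel--Cantelli lemma, for almost every $\omega$ the paths $\psi_k(\omega)$ are eventually defined and extend one another. They define a measurable map $\psi\colon\Omega\to X$.

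Since $\nu(\Omega_k)\le2^{-k}$, for almost every $\omega$ the path $\psi_k(R\omega)$ is the successor of $\psi_k(\omega)$ for all large $k$. Thus $\psi\circ R=S\circ\psi$. The path $\psi_k(\omega)$ determines the atom of $\cQ_k$ containing $\omega$. Hence $\psi(\omega)$ determines the $\cQ_k$-name of the whole orbit of $\omega$ for every $k$, and $\psi$ is injective on a conull set.

Finally, a path ending at $w\in\cT_k$ defines a cylinder of $\mu_\tau$-measure $\tau(\gamma_w)$, while $\psi_k$ equals this path on a set of measure $\nu(\Omega_w)$. By (P4), every cylinder $E$ satisfies
\[
\mu_\tau(E)\ge\lim_k\,(1-\delta_k)\,\nu\{\omega\colon\psi_k(\omega)\text{ is defined and lies in }E\}=\nu(\psi^{-1}E).
\]
Both sides define probability measures, so $\psi_*\nu=\mu_\tau$. Therefore $\psi$ is an isomorphism.
\end{proof}

For $N=\{0\}$, condition (b) is the condition on rational eigenvalues in Ormes' theorem \cite{O1}. As in \cite{KO}, countably many measures can be treated together if one does not ask for a subshift.

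\begin{proposition}\label{families}
Let $N$ be admissible, let $\tau^1,\tau^2,\dots$ be finitely or countably many distinct extreme states, and let $(\Omega^i,\nu^i,R^i)$ be ergodic systems, each satisfying (b). Then a single minimal Cantor system satisfies (a) for all $i$.
\end{proposition}
\begin{proof}
At stage $k$ we treat the systems with $i\le k$, having chosen $U_k$ so deep that the corresponding vectors $p_k^i$ are distinct. The basic letters and markers are common to all $i$. The data $z_k,Z_k,g_k,\kappa_k,\ell_k,\Omega_k$ and a family of tiles are chosen separately for each $i$. For $i<k$, Step~2 applies unchanged, with the $w_j$ in \eqref{word} taken from the $i$-th family; the other families contribute only to $\mathsf v$. For $i=k$, the tiles are defined as at the first stage, and their words are formed as in Step~1. No permutations are made in Step~3, since each tile carries its name.

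In Step~4 take pairwise disjoint small neighbourhoods of the $p_k^i$. When $m_j/h_j$ lies in the $i$-th neighbourhood, use the formulas for a typical $j$ with the data of the $i$-th system, and put $b(w,j)=1$ for the tiles of the other families. Lemma~\ref{deep}, applied to each $\tau^i$, gives (P4) for every $i\le k$. The identification of the dimension group and Steps 6 and 7 are unchanged.
\end{proof}

For a general base, $G(X,S)$ need not be a dimension group. We show that there is then no restriction on the group or on its set of states, and still none on $B(X,S)$ beyond admissibility. Minimal systems with prescribed cohomology have been constructed in \cite{Di,DPS}; we must also control the traces and the coboundaries. We begin with an auxiliary skew product, built by approximation with coboundaries as in \cite{GW}.

\begin{lemma}\label{base}
There is a minimal homeomorphism $S_1$ of $X_1=S^3\times\SU$ whose simplex of invariant measures is affinely homeomorphic to the simplex of all probability measures on $\SU$.
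\end{lemma}
\begin{proof}
By \cite{FH}, $S^3$ has a minimal homeomorphism $R$ with a unique invariant probability measure $m$. Give $\SU$ a bi-invariant metric, and fix a continuous surjection $\zeta\colon[0,1]\to\SU$ with $\zeta(0)=1$. Put $U_0=1$, $U_k=U_{k-1}\cdot(\zeta\circ a_k)$ and $\beta_k=(U_k\circ R)U_k^{-1}$. Here $a_k$ is given by Lemma~\ref{slow} for $R$ and a large $n$, and has support of measure at most $2^{-k}$.

As $n\to\infty$, $\beta_k$ tends uniformly to $\beta_{k-1}$. By minimality, the points $(R^ix_0,1-i/n)$, $0\le i\le n$, become dense in $S^3\times[0,1]$, so the graph of $U_k$ becomes $1/k$-dense in $X_1$. The orbit closures of $(x,g)\mapsto(Rx,\beta_k(x)g)$ are the right translates of this graph. By compactness, all orbits of all sufficiently close maps are $2/k$-dense. We can therefore choose the successive values of $n$ so that $\beta_k$ converges uniformly to some $\beta$ and $S_1(x,g)=(Rx,\beta(x)g)$ is minimal.

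For almost every $x$ the sequence $U_k(x)$ is eventually constant. Its limit $U$ satisfies $\beta=(U\circ R)U^{-1}$ almost everywhere. Since $m$ is the only invariant measure of $R$, the invariant measures of $S_1$ are exactly the images of the products $m\times\eta$ under $(x,g)\mapsto(x,U(x)g)$. This correspondence is affine and injective in $\eta$, and it is continuous by dominated convergence.
\end{proof}

\begin{theorem}\label{general}
Let $G$ be a countable torsion-free abelian group, let $u\in G$, and let $\Sigma\subset\R^G$ be a nonempty compact convex set of homomorphisms with $\sigma(u)=1$. Let $N$ be a subspace of $G_\R$. There are an infinite minimal system $(X,S)$ and an isomorphism $G\cong G(X,S)$ under which
\[
u=[1],\qquad\Sigma=\{\tau_\mu\colon\mu\text{ invariant}\},\qquad N=B(X,S)
\]
if and only if $N$ is admissible.
\end{theorem}
\begin{proof}
Necessity is in Proposition~\ref{necessary}. Let $N$ be admissible. By the Hahn--Mazurkiewicz theorem, $\Sigma$ is a continuous image of $[0,1]$, hence of $\SU$. Taking barycentres and using Lemma~\ref{base}, we obtain a continuous affine surjection $\mu\mapsto\sigma_\mu$ from the invariant probability measures of $S_1$ onto $\Sigma$.

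Every continuous affine function of $\mu$ is given by integrating a continuous function. Indeed, it extends to a linear functional on the invariant signed measures that is weak$^*$ continuous on the unit ball, and the Krein--\v Smulian theorem applies. Let $u,v_1,v_2,\dots$ be a basis of a complement of $N$ in $G_\R$. Choose $\phi(v_i)\in C(X_1,\R)$ with $\int\phi(v_i)\,d\mu=\sigma_\mu(v_i)$ for all $\mu$. By Lemma~\ref{slow} we can successively add functions with zero integrals so that $1,\phi(v_1),\phi(v_2),\dots$ become linearly independent modulo coboundaries. Extend $\phi$ linearly to $G_\R$ by $\phi(u)=1$ and $\phi(N)=0$. Then $\int\phi(v)\,d\mu=\sigma_\mu(v)$ for all $v$, and $\phi(v)$ is a coboundary if and only if $v\in N$.

Let $\widehat G$ be the dual group of $G$ and put $K=\{\chi\in\widehat G\colon\chi(u)=1\}$. Define $\chi_x\in K$ by $\chi_x(g)=e^{2\pi i\phi(g)(x)}$, and put
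\[
X=X_1\times K,\qquad S(x,\chi)=(S_1x,\chi_x\chi).
\]
The dual of $K$ is $G/\Z u$. By the standard criterion for compact abelian group extensions, $S$ is minimal unless $e^{2\pi i\phi(g)}=(\xi\circ S_1)/\xi$ for some $g\notin\Z u$ and $\xi\in C(X_1,S^1)$. Suppose that this equation holds. As $X_1$ is a simply connected manifold, $\xi=e^{2\pi ib}$ with $b$ continuous, and $\phi(g)-\partial b$ is a constant integer $n$. Then $g-nu\in N\cap G=\{0\}$, so $g\in\Z u$. Hence $S$ is minimal.

Define a continuous map $\Psi$ from the standard suspension $Y_1$ of $S$ to $\widehat G$ by
\[
\Psi[(x,\chi),s](g)=\chi(g)\,e^{2\pi is\phi(g)(x)},\qquad0\le s\le1 .
\]
A prescribed value of $\Psi$ determines $s\in[0,1)$, by evaluation at $u$, and then a unique $\chi\in K$ for each $x$. So $\Psi$ is onto, and all its fibres are homeomorphic to $X_1$. They are connected and have trivial first cohomology. By the Vietoris--Begle theorem, $\Psi^*\colon H^1(\widehat G,\Z)\to H^1(Y_1,\Z)$ is an isomorphism. Since $\widehat G$ is an inverse limit of tori, its characters identify $G$ with $H^1(\widehat G,\Z)$. By Lemma~\ref{H1}, $g\mapsto[\phi(g)]$ is therefore an isomorphism of $G$ onto $G(X,S)$.

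By the Gottschalk--Hedlund theorem, $\phi(v)$ is a coboundary on $X$ if and only if it is one on $X_1$. Thus $B(X,S)=N$. The invariant measures of $S$ project onto those of $S_1$, so the set of states is $\Sigma$.
\end{proof}

We now obtain the range of the invariant of \cite{I}. In the corollaries, the $K_0$-groups of the systems are identified with $G$ by suitable isomorphisms.

\begin{corollary}\label{subgroups}
Let $(G,u)$ be the dimension group of a minimal Cantor system, and let $H\subset G$ be a subgroup. There are a strongly orbit equivalent system $(X,S)$ and a ceiling function $f$ with $\Lambda K(X,S,f)=H$ if and only if $H$ is totally ordered and $G/H$ is torsion-free. One can take $f=1$ if and only if, in addition, $u\in H$. In both cases $(X,S)$ can be chosen to be a subshift.

The same two equivalences hold among all minimal systems with given data $(G,u,\Sigma)$ as in Theorem~\ref{general}.
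\end{corollary}
\begin{proof}
Necessity is in Proposition~\ref{necessary}. Every admissible $N$ is realized, by a subshift in the Cantor case. Indeed, in Theorem~\ref{main} we may take for $R$ an ergodic rotation of an infinite compact group having the required countable set of eigenvalues.

Let $H\ne\{0\}$ satisfy the conditions. Fix a positive $v\in H$, taking $v=u$ if $u\in H$. For $g\in H$ and integers $m,n$, the sign of $\sigma(ng-mv)$ does not depend on the state $\sigma$. Hence $\lambda_g=\sigma(g)/\sigma(v)$ does not depend on $\sigma$, and it is nonzero for $g\ne0$. Let $N$ be the real span of the vectors $g-\lambda_gv$, $g\in H$. All states vanish on $N$. The space $\R v+N$ is the real span of $H$, and it meets $G$ exactly in $H$ because $G/H$ is torsion-free. No nonzero element of $H$ is annihilated by a state, so $N\cap G=\{0\}$. Thus $N$ is admissible and $H(N,v)=H$. Realize $N$ and apply Proposition~\ref{necessary}(2).

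For $H=\{0\}$, realize any admissible subspace. By Lemma~\ref{slow} there is a function $a$ with $|a|<1$ and zero integrals that is not a coboundary. The classes $[1+sa]$, $0\le s\le1$, span distinct lines. All but countably many of these lines meet $G$ only in $0$.
\end{proof}

Let $J\subset G$ be the subgroup of elements on which all states agree, and let $I\subset\R$ be the group of their common values. By \cite{CDP,GHH}, $I$ is the intersection of the ranges of the states.

\begin{corollary}\label{groups}
Let $(X_0,S_0)$ be a minimal Cantor system with dimension group $(G,u)$, and let $E$ be a subgroup of $\R$ containing $\Z$.
\begin{enumerate}
\item $E$ is the group of additive continuous eigenvalues of a system strongly orbit equivalent to $S_0$ if and only if there is a homomorphism $j\colon E\to G$ such that $j(1)=u$, $\sigma(j(\lambda))=\lambda$ for all states $\sigma$ and all $\lambda\in E$, and $G/j(E)$ is torsion-free. If $\Inf(G)=\{0\}$, this says exactly that $E\subset I$ and $I/E$ is torsion-free.
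\item $E$ is the group of additive continuous eigenvalues of a system orbit equivalent to $S_0$ if and only if $E\subset I$.
\item As $T$ ranges over the standard suspension flows of the systems strongly orbit equivalent to $S_0$, the sets $\{0\}\cup\{t\ne0\colon T^{1/t}\text{ is not minimal}\}$ are exactly the $\Q$-linear spaces between $\Q$ and $\Q I$.
\end{enumerate}
All these realizations can be made by subshifts.
\end{corollary}
\begin{proof}
For (1), the map $j(\lambda)=\lambda[1]$ of Proposition~\ref{necessary} gives necessity, and Corollary~\ref{subgroups} with $H=j(E)$ gives sufficiency. If $\Inf(G)=\{0\}$, then $J\cong I$. The last assertion of (1) follows because $G/J$ is torsion-free.

For (2), the group $I$ depends only on $\overline G=G/\Inf(G)$, so the condition is necessary. Conversely, regard $E\subset I$ as a subgroup of $\overline G$, and let $F$ be a countable free abelian group mapping onto $\overline G$. Give $G'=E\oplus F$ the unit $(1,0)$, and call a nonzero element positive when its image in $\overline G$ is nonzero and positive. This is the strict order given by a homomorphism with dense range in the continuous affine functions on the simplex of states. So $G'$ is a simple dimension group \cite{EHS}, and $G'/\Inf(G')=\overline G$. Apply (1) to $G'$ and $j(\lambda)=(\lambda,0)$.

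By \cite[Proposition 1.5]{I}, the set in (3) is $\Q\,\Lambda(Y_1)$, which lies between $\Q$ and $\Q I$. Given such a space $W$, choose a $\Q$-linear map $j\colon W\to J\otimes\Q$ with $j(1)=u$ and $\sigma\circ j=\mathrm{id}$ for all states $\sigma$. Then $E=j^{-1}(G)$ satisfies (1), and $\Q E=W$.
\end{proof}

\section{Examples}

We first take $N$ as large as possible. A minimal subshift is \emph{balanced on all words} if, for each word, its numbers of occurrences in two factors of equal length differ by at most a constant depending only on that word. By the Gottschalk--Hedlund theorem, this means that the indicator function of each cylinder is cohomologous to a constant. Equivalently, $G(X,S)_\R=\R u+B(X,S)$. The necessity in the next statement is known, cf.\ \cite{BCDLPP}.

\begin{proposition}\label{balanced}
A strong orbit equivalence class of minimal Cantor systems contains a subshift that is balanced on all words if and only if its dimension group has a unique state and no nonzero infinitesimals.
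\end{proposition}
\begin{proof}
If $G_\R=\R u+N$ with $N$ admissible, then there is only one state, and $\Inf(G)\subset N\cap G=\{0\}$. Conversely, if $\tau$ is the only state and it is injective on $G$, then its kernel $N$ in $G_\R$ is admissible. Realize $N$ by a subshift, as in the proof of Corollary~\ref{subgroups}.
\end{proof}

\begin{example}
Let $R$ be a minimal translation of an infinite compact metrizable abelian group, for instance a torus of any dimension. Let $E\subset\R$ be its group of additive eigenvalues. There is a minimal, uniquely ergodic subshift that is balanced on all words, has dimension group $E$, and has a continuous factor map onto $R$ that is a measure-theoretic isomorphism.
\end{example}
The group $E$ is countable and dense in $\R$. So it is a simple dimension group whose only state $\tau$ is the inclusion. For $N=\ker\tau\subset E_\R$ we have $\Lambda(N,1)=E$. Apply Theorem~\ref{main} to $N$ and to $R$ with Haar measure. The resulting subshift is balanced on all words and is isomorphic to $R$, and all its eigenvalues are continuous. Normalize its eigenfunctions to equal $1$ at one point. They then define a continuous factor map onto $R$, which is an isomorphism because they span $L^2$.\hfill$\Box$\medskip

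Berth\'e, Steiner and Thuswaldner \cite{BST} obtained codings balanced on all words for almost every translation of $\T^2$ and $\T^3$, using continued fraction algorithms. The example above covers every minimal translation in every dimension. It does not give the low complexity or the geometric description of their codings.

In the last two examples, $\alpha$ and $\beta$ are positive numbers with $1,\alpha,\beta$ rationally independent, and $G=\Z+\Z\alpha+\Z\beta$ has the order of $\R$ and the unit $1$.

\begin{example}
The groups of additive continuous eigenvalues in the strong orbit equivalence class of $G$ are $\Z$, $G$, and the groups $\Z+\Z(m\alpha+n\beta)$ with $m$ and $n$ coprime.
\end{example}
These are the subgroups containing $\Z$ with torsion-free quotient, so Corollary~\ref{groups}(1) applies. The Denjoy systems in \cite[Section 3]{I} correspond to $(m,n)=(1,0)$ and $(0,1)$.\hfill$\Box$

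\begin{example}
This class contains two subshifts, both with $\Lambda(Y_1)=\Z$, such that every suspension of the first has a cyclic group of eigenvalues, while some suspension of the second has eigenvalue group $\Z+\Z(\beta/\alpha)$.
\end{example}
Let $u,e_\alpha,e_\beta$ be the basis of $G_\R$ given by $1,\alpha,\beta$. For the first subshift take $N=\{0\}$. Then $H(N,v)=G\cap\R v$ is cyclic or trivial for every positive $v$, and $H(N,u)=\Z u$. For the second take $N=\R(\beta e_\alpha-\alpha e_\beta)$. Since $\beta/\alpha$ is irrational, $N$ is admissible and $H(N,u)=\Z u$. On the other hand, $H(N,e_\alpha)=\Z e_\alpha+\Z e_\beta$, so $\Lambda(N,e_\alpha)=\Z+\Z(\beta/\alpha)$. Thus the ordered $K_0$-group and the eigenvalues of the base do not together determine the eigenvalues of its suspensions.\hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{BCDLPP} V.~Berth\'e, P.~Cecchi Bernales, F.~Durand, J.~Leroy, D.~Perrin and S.~Petite, \emph{On the dimension group of unimodular $S$-adic subshifts}, Monatsh. Math. \textbf{194} (2021), 687--717.

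\bibitem{BCE} V.~Berth\'e, P.~Cecchi Bernales and B.~Espinoza, \emph{Continuous eigenvalues of minimal subshifts via $S$-adic representations and coboundaries}, arXiv:2602.04833.

\bibitem{BST} V.~Berth\'e, W.~Steiner and J.~M.~Thuswaldner, \emph{Multidimensional continued fractions and symbolic codings of toral translations}, J. Eur. Math. Soc. \textbf{25} (2023), 4997--5057.

\bibitem{CD} P.~Cecchi-Bernales and S.~Donoso, \emph{Entropy and complexity in a strong orbit equivalence class via pseudo-Toeplitz subshifts}, arXiv:2609.27313.

\bibitem{CS} A.~Clark and L.~Sadun, \emph{When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 69--86.

\bibitem{CDP} M.~I.~Cortez, F.~Durand and S.~Petite, \emph{Eigenvalues and strong orbit equivalence}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 2419--2440.

\bibitem{DPS} R.~J.~Deeley, I.~F.~Putnam and K.~R.~Strung, \emph{Minimal homeomorphisms and topological $K$-theory}, Groups Geom. Dyn. \textbf{17} (2023), 501--532.

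\bibitem{Di} M.~Dirb\'ak, \emph{First cohomology groups of minimal flows}, arXiv:2101.04572.

\bibitem{DFM} F.~Durand, A.~Frank and A.~Maass, \emph{Eigenvalues of minimal Cantor systems}, J. Eur. Math. Soc. \textbf{21} (2019), 727--775.

\bibitem{EHS} E.~G.~Effros, D.~E.~Handelman and C.-L.~Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{FH} A.~Fathi and M.~R.~Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{GHH} T.~Giordano, D.~Handelman and M.~Hosseini, \emph{Orbit equivalence of Cantor minimal systems and their continuous spectra}, Math. Z. \textbf{289} (2018), 1199--1218.

\bibitem{GPS} T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem{GW} S.~Glasner and B.~Weiss, \emph{On the construction of minimal skew products}, Israel J. Math. \textbf{34} (1979), 321--336.

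\bibitem{GS} V.~S.~Grinberg and S.~V.~Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. \textbf{14} (1980), 125--126.

\bibitem{HPS} R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{I} B.~Itz\'a-Ortiz, \emph{Eigenvalues, $K$-theory and minimal flows}, Canad. J. Math. \textbf{59} (2007), 596--613. Numbering follows arXiv:math/0410426.

\bibitem{KO} I.~Kornfeld and N.~Ormes, \emph{Topological realizations of families of ergodic automorphisms, multitowers and orbit equivalence}, Israel J. Math. \textbf{155} (2006), 335--357.

\bibitem{Kr} W.~Krieger, \emph{On entropy and generators of measure-preserving transformations}, Trans. Amer. Math. Soc. \textbf{149} (1970), 453--464.

\bibitem{O1} N.~S.~Ormes, \emph{Strong orbit realization for minimal homeomorphisms}, J. Anal. Math. \textbf{71} (1997), 103--133.

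\bibitem{O2} N.~S.~Ormes, \emph{Real coboundaries for minimal Cantor systems}, Pacific J. Math. \textbf{195} (2000), 453--476.

\bibitem{P} J.~A.~Packer, \emph{$K$-theoretic invariants for $C^*$-algebras associated to transformations and induced flows}, J. Funct. Anal. \textbf{67} (1986), 25--59.

\bibitem{Sch} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{Su} F.~Sugisaki, \emph{On the subshift within a strong orbit equivalence class for minimal homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 971--990.

\end{thebibliography}

\end{document}
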